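\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{alg}[prop]{Algorithm}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intconv}{intconv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Higher Sobolev Regularity: A Short Proof]{Higher Sobolev Regularity of
Convex Integration Solutions in Elasticity: A Short Proof}
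\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland, Zillinger and Zwicknagl showed that the geometrically linearized
hexagonal-to-rhombic phase transformation admits stress-free Lipschitz
displacements with prescribed affine boundary values and with gradients in a
fractional Sobolev space $W^{s,p}$. We give a short, self-contained proof of their
theorem. It repeats a single step, in which smooth laminates are added on a square
grid, and it needs neither piecewise affine building blocks nor covering
constructions. The resulting range of exponents is $sp<1/33$, for every bounded
Lipschitz domain and every boundary strain in the interior of the convex hull of
the wells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a shape-memory alloy is cooled through its transition temperature, its
lattice loses symmetry, and the material can choose between several variants of
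martensite. In the variational theory of Ball and James \cite{BJ} (see also
\cite{B}) these variants are the wells of a stored energy, and stress-free
microstructures are the solutions of a differential inclusion. Convex integration
produces many such solutions. Since interfaces cost energy, one would like to know
how regular they can be.

This note treats the planar, geometrically linearized model of the
\emph{hexagonal-to-rhombic} transformation. Its wells form the set
$K:=\{e^{(1)},e^{(2)},e^{(3)}\}$, where
\begin{align*}
e^{(1)}:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e^{(2)}:=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix},\quad
e^{(3)}:=\frac12\begin{pmatrix}-1&-\sqrt3\\ -\sqrt3&1\end{pmatrix}.
\end{align*}
We write $e(A):=\frac12(A+A^T)$. Given a domain $\Omega\subset\R^2$ and a matrix
$M\in\R^{2\times2}$, we look for displacements $u:\R^2\to\R^2$ such that
\begin{equation}
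\label{eq:incl}
\begin{aligned}
e(\nabla u)&\in K &&\text{a.e. in }\Omega,\\
\nabla u&=M &&\text{a.e. in }\R^2\setminus\Omega.
\end{aligned}
\end{equation}

\subsection{Main result}

The set $\conv(K)$ is a triangle in the plane of symmetric trace-free matrices. We
denote its interior in this plane by $\intconv(K)$.

\begin{thm}
\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $M\in\R^{2\times2}$
satisfy $e(M)\in\intconv(K)$. Then \eqref{eq:incl} has a Lipschitz solution
$u:\R^2\to\R^2$ such that
\begin{align*}
\nabla u-M\in W^{s,p}(\R^2)\cap L^\infty(\R^2)
\end{align*}
for all $s\in(0,1)$ and $p\in[1,\infty)$ with $sp<\theta_0:=\frac1{33}$.
\end{thm}

In particular $u\in W^{1,\infty}_{loc}(\R^2)$ and
$\nabla u\in W^{s,p}_{loc}(\R^2)\cap L^\infty(\R^2)$. Hence Theorem \ref{thm:main}
contains the main result of R\"uland, Zillinger and Zwicknagl
\cite[Theorem 1]{RZZ16}, in which $\theta_0$ is allowed to depend on the ratio
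$\dist(e(M),\partial\conv(K))/\dist(e(M),K)$. That $\theta_0$ can be chosen
independently of $M$ is also known \cite{RZZ18}. The contribution of this note is
the proof, which uses only elementary real analysis. The value $1/33$ is a
by-product, and we have not optimized it.

\subsection{Literature and context}

Lipschitz solutions of inclusions such as \eqref{eq:incl} are provided by the
convex integration theory of M\"uller and \v{S}ver\'ak \cite{MS} and by the Baire
category method \cite{DaM,K}. On the other hand, several models of martensite
become rigid once the gradient is assumed to lie in $BV$ \cite{DM,K}. The article
\cite{RZZ16} began the study of the regularities in between. Its proof iterates a
piecewise affine construction due to Conti, keeps the level sets of the gradient
within five classes of triangles by means of explicit coverings, and concludes with
an interpolation theorem from \cite{CDDD}.

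The same authors later developed a general framework based on in-approximations
\cite{RZZ18}. It gives exponents which are uniform in $M$, and it applies to further
inclusions, including three-dimensional ones. Della Porta and R\"uland \cite{DPR}
used this framework for the geometrically nonlinear two-well problem. R\"uland,
Taylor and Zillinger \cite{RTZ} compared the two schemes numerically and related the
attainable regularity to scaling laws. The proofs in \cite{RZZ16} and \cite{RZZ18}
are the closest earlier work known to us. Both rest on piecewise affine replacements
and on coverings with controlled perimeter.

Several ingredients below are borrowed. From \cite{RZZ16} we take the idea of
interpolating between decaying $L^1$ norms and growing derivative bounds, the
lamination towards a nearest well, and the use of the two available rank-one
directions to control the skew part. Barycentric coordinates are used in
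\cite{RZZ18}. Cutting off a plane wave at the level of a potential and freezing the
state on a grid are standard devices, see for instance \cite{DS09,DS10}. Contracting
towards an interior point is familiar from the Baire category method \cite{DaM}, and
doubly exponential parameters are common in Nash-type iterations such as
\cite{DS14}.

\subsection{Main ideas}

The schemes of \cite{RZZ16,RZZ18} improve a fixed volume fraction in each step.
Their increments therefore decay exponentially in $L^1$, and the $BV$ norms must not
grow faster than exponentially. Much of the work in those articles serves to prevent
faster growth while the errors in matrix space are kept under control. We accept
superexponential growth and match it with superexponential decay. This rests on
three observations.
\begin{itemize}
\item[(i)] \emph{Accuracy has polynomial cost.} A laminate can be inserted with
errors of size $\eps$ at the price of a factor $C\eps^{-4}$ in the Lipschitz
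constant of the gradient. For the accuracies $\eps_{k+1}=\eps_k^2$, the product of
the first $k$ prices is essentially $\eps_k^{-4}$.
\item[(ii)] \emph{Two steps reach the wells.} We split a strain into a nearest well
and a point on the opposite side of the triangle $\conv(K)$. One such splitting
leads to the boundary of the triangle, and a second one leads to its vertices. Hence
the $k$-th increment is of size $\eps_{k-2}$ in $L^1$, which is a fixed power of
$\eps_{k+1}$.
\item[(iii)] \emph{One compact set contains all gradients.} A union of three convex
sets is invariant under the splitting, and all errors are removed by contracting
slightly towards $M$. So the errors do not accumulate, and the skew part stays
bounded.
\end{itemize}

\subsection{Organization of the article}

Section \ref{sec:pre} contains an interpolation inequality and the matrix space
geometry. In Section \ref{sec:alg} we construct the iteration, and in Section
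\ref{sec:quant} we estimate it and prove Theorem \ref{thm:main}.

\section{Preliminaries}
\label{sec:pre}

Adding the map $x\mapsto(M-e(M))x$ to a displacement does not change its strain. We
may therefore assume from now on that $M=e(M)\in\intconv(K)$. Unless stated
otherwise, $C$ denotes constants which depend only on $\Omega$ and $M$. Since
$\partial\Omega$ is a finite union of Lipschitz graphs, we have
\begin{align}
\label{eq:layer}
|\{x\in\R^2:\dist(x,\partial\Omega)\le r\}|\le Cr\quad\text{for }0<r\le1.
\end{align}
This is the only regularity property of $\Omega$ that we use.

\subsection{An interpolation inequality}

For $\theta\in(0,1)$ and a possibly matrix-valued function $f\in L^1(\R^2)$ we set
\begin{align*}
[f]_\theta:=\sup_{y\ne0}|y|^{-\theta}\|f(\cdot+y)-f\|_{L^1(\R^2)}.
\end{align*}

\begin{lem}[Interpolation]
\label{lem:int}
Let $\theta\in(0,1)$.
\begin{itemize}
\item[(i)] If $f$ is Lipschitz and vanishes outside $\Omega$, then
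$[f]_\theta\le2\|f\|_{L^1}^{1-\theta}\,(|\Omega|\Lip f)^\theta$.
\item[(ii)] If $f\in L^1(\R^2)\cap L^\infty(\R^2)$ and $[f]_\theta<\infty$, then
$f\in W^{s,p}(\R^2)$ for all $s\in(0,1)$ and $p\in[1,\infty)$ with $sp<\theta$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the norm $\|f(\cdot+y)-f\|_{L^1}$ is bounded both by $2\|f\|_{L^1}$ and by
$2|\Omega||y|\Lip f$, and we take a weighted geometric mean. In (ii), we have
$f\in L^p(\R^2)$ and
\begin{align*}
\iint\frac{|f(x+y)-f(x)|^p}{|y|^{2+sp}}\,dx\,dy
\le(2\|f\|_{L^\infty})^{p-1}
\int\frac{\min\{[f]_\theta|y|^\theta,2\|f\|_{L^1}\}}{|y|^{2+sp}}\,dy.
\end{align*}
The right hand side is finite because $0<sp<\theta$.
\end{proof}

\subsection{Matrix space geometry}

Let $X$ be the space of trace-free $2\times2$ matrices, with the inner product
$\langle A,B\rangle:=\frac12\tr(A^TB)$ and the associated norm $|\cdot|$. Every
$A\in X$ can be written as
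\begin{align*}
A=e(A)+\omega(A)J,\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\quad\omega(A)\in\R,
\end{align*}
and then
\begin{align}
\label{eq:det}
|A|^2=|e(A)|^2+\omega(A)^2,\qquad\det A=\omega(A)^2-|e(A)|^2.
\end{align}
The wells are unit vectors, and $T:=\conv(K)$ is an equilateral triangle of side
length $\sqrt3$. The barycentric coordinates of $e(A)$ with respect to $T$ are
$\lambda_i(A)=\frac13+\frac23\langle A,e^{(i)}\rangle$. The largest of them belongs
to a well which is nearest to $e(A)$. We define
\begin{align*}
\alpha(A):=\min_i\lambda_i(A),\qquad\beta(A):=1-\max_i\lambda_i(A).
\end{align*}
Both functions are $1$-Lipschitz on $X$. If $e(A)\in T$, both are nonnegative,
$\alpha(A)$ vanishes exactly when $e(A)\in\partial T$, and $\beta(A)$ vanishes
exactly when $e(A)\in K$.

\begin{defi}[Admissible matrices]
We set $\cA:=\cA_1\cup\cA_2\cup\cA_3$, where
\begin{align*}
\cA_i:=\{A\in X:\ e(A)\in T,\ |\omega(A)|+|e(A)-e^{(i)}|\le4\}.
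\end{align*}
\end{defi}

Each $\cA_i$ is compact and convex, and it contains every $A\in X$ with $e(A)\in T$
and $|\omega(A)|\le2$. In particular it contains the closed ball in $X$ with center
$M$ and radius $\rho:=\dist(M,\partial T)\in(0,1)$. This allows us to correct small
errors.

\begin{lem}[Contraction]
\label{lem:contract}
If $A\in X$, $\delta\in(0,1]$ and $\dist(A,\cA)\le\delta\rho$, then
$(1-\delta)A+\delta M\in\cA$.
\end{lem}

\begin{proof}
Write $A=A'+\delta E$ with $A'\in\cA_i$ and $|E|\le\rho$. Then
\begin{align*}
(1-\delta)A+\delta M=(1-\delta)A'+\delta\big(M+(1-\delta)E\big)
\end{align*}
is a convex combination of two elements of $\cA_i$.
\end{proof}

The next lemma is the only place where we choose a rank-one direction.

\begin{lem}[Splitting]
\label{lem:split}
For every $A\in\cA$ there are $t\in[0,1]$ and $B\in X$ with $\det B=0$ and
$|B|\le3$ such that
\begin{align*}
A_\tau:=A+(\tau-t)B\in\cA\quad\text{for all }\tau\in[0,1],
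\end{align*}
and
\begin{align}
(1-t)\,\alpha(A_0)+t\,\alpha(A_1)&=0,\label{eq:s1}\\
(1-t)\,\beta(A_0)+t\,\beta(A_1)&=\alpha(A),\label{eq:s2}\\
(1-t)\,|A_0-A|+t\,|A_1-A|&\le6\beta(A).\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
Relabel the wells so that the coordinates $\lambda_i=\lambda_i(A)$ satisfy
$\lambda_1\ge\lambda_2\ge\lambda_3$. Then $e^{(1)}$ is a nearest well, and hence
$A\in\cA_1$. Put $t:=\beta(A)=\lambda_2+\lambda_3$. If $t=0$, then $e(A)\in K$ and
we take $B=0$. Otherwise we set
\begin{align*}
D:=\frac{\lambda_2e^{(2)}+\lambda_3e^{(3)}}{t}-e^{(1)},\qquad B:=D-\sigma|D|J,
\end{align*}
where $\sigma\in\{-1,1\}$ is such that $\sigma\omega(A)=|\omega(A)|$. Since
$|D|\le\sqrt3$, the identities \eqref{eq:det} give $\det B=0$ and $|B|\le\sqrt6$.

We have $e(A)=e^{(1)}+tD$. So $m:=|\omega(A)|+t|D|$ lies in $[0,4]$, and for
$\tau\in[0,1]$
\begin{align*}
e(A_\tau)=e^{(1)}+\tau D\in T,\qquad\sigma\omega(A_\tau)=m-\tau|D|.
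\end{align*}
It follows that $A_\tau\in\cA_1$, because
\begin{align*}
|\omega(A_\tau)|+|e(A_\tau)-e^{(1)}|=\big|m-\tau|D|\big|+\tau|D|
\le\max\{m,2|D|\}\le4.
\end{align*}

The barycentric coordinates of $e(A_0)$ and $e(A_1)$ are $(1,0,0)$ and
$(0,\lambda_2/t,\lambda_3/t)$. Thus $\alpha(A_0)=\alpha(A_1)=\beta(A_0)=0$ and
$t\beta(A_1)=\lambda_3=\alpha(A)$, which proves \eqref{eq:s1} and \eqref{eq:s2}. The
left hand side of \eqref{eq:s3} equals $2t(1-t)|B|\le6t$.
\end{proof}

\section{The Convex Integration Algorithm}
\label{sec:alg}

We first realize a splitting by a smooth map on the square $Q_0:=(0,1)^2$. We then
apply this construction on a grid and iterate.

\subsection{The replacement construction}

The following lemma is the usual cut-off laminate, with its dependence on the
accuracy made explicit. All constants in it are absolute.

\begin{lem}[Smooth laminate]
\label{lem:lam}
Let $B\in X$ with $\det B=0$ and $|B|\le3$, let $t\in[0,1]$, and let
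$0<\eps<\frac14$. Then there are a divergence-free map $v\in C_c^\infty(Q_0;\R^2)$
and a smooth function $\tau:Q_0\to[0,1]$ such that
\begin{align}
\label{eq:lam1}
|\nabla v-(\tau-t)B|\le C\eps,\qquad|\nabla^2v|\le C\eps^{-3}\qquad\text{in }Q_0,
\end{align}
and, for every Lipschitz function $G:[0,1]\to\R$,
\begin{align}
\label{eq:lam2}
\Big|\int_{Q_0}G(\tau)\,dx-(1-t)G(0)-tG(1)\Big|\le C\eps\Lip G.
\end{align}
\end{lem}

\begin{proof}
As $B$ is trace-free and has rank at most one, $B=c\,Jn\otimes n$ for a unit vector
$n$ and a number $c$ with $|c|\le5$.

Take the $1$-periodic function which equals $1$ on $(0,t)$ and $0$ on $(t,1)$, and
let $g$ be its convolution with a standard mollifier supported in $(-\eps,\eps)$.
Then $0\le g\le1$, the mean of $g$ is $t$, and $|g'|\le C\eps^{-1}$. In each period
the sets $\{g=1\}$ and $\{g=0\}$ have measure at least $t-2\eps$ and $1-t-2\eps$,
respectively. Let $h$ be the $1$-periodic function of mean zero with $h''=g-t$, so
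that $|h|,|h'|,|h''|\le1$. Choose $\eta\in C_c^\infty(Q_0;[0,1])$ with $\eta=1$ on
$[\eps,1-\eps]^2$ and $|\nabla^j\eta|\le C\eps^{-j}$ for $j\le3$. We define
\begin{align*}
\psi(x)&:=c\,\eps^4\,\eta(x)\,h(\eps^{-2}x\cdot n),\qquad v:=J\nabla\psi,\\
\tau(x)&:=(1-\eta(x))\,t+\eta(x)\,g(\eps^{-2}x\cdot n).
\end{align*}
Then $\diver v=0$ and $0\le\tau\le1$. In $\nabla v=J\nabla^2\psi$, the term in which
both derivatives fall on $h$ is $(\tau-t)B$. The other terms are bounded by $C\eps$
and $C\eps^2$. In $\nabla^3\psi$, the term containing $h'''=g'$ is bounded by
$C\eps^{4-6-1}=C\eps^{-3}$, and the other terms are bounded by $C\eps^{-1}$. This
proves \eqref{eq:lam1}.

One component of $n$ has modulus at least $\frac12$. On lines in the corresponding
coordinate direction, $g(\eps^{-2}x\cdot n)$ is periodic with period at most
$2\eps^2$. Moreover $\eta=1$ outside a subset of $Q_0$ of measure at most $4\eps$.
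By Fubini's theorem,
\begin{align*}
|\{\tau=1\}|\ge t-C\eps,\qquad|\{\tau=0\}|\ge1-t-C\eps.
\end{align*}
Since $|Q_0|=1$, it follows that $\big||\{\tau=1\}|-t\big|\le C\eps$ and
$|\{0<\tau<1\}|\le C\eps$. Integrating $G(\tau)-G(0)$ now gives \eqref{eq:lam2}.
\end{proof}

\subsection{The iteration step}

All iterates will belong to the class
\begin{align*}
\cU:=\{u:\R^2\to\R^2:\ u-Mx\in C_c^\infty(\Omega;\R^2),\
\nabla u(x)\in\cA\text{ for all }x\in\R^2\}.
\end{align*}

\begin{prop}[One step]
\label{prop:step}
There is a constant $C_0\ge4$, depending only on $\Omega$ and $M$, with the
following property. If $u\in\cU$, $L\ge\max\{1,\Lip\nabla u\}$ and
$0<\eps<1/C_0$, then there is a map $\tilde u\in\cU$ such that
\begin{align}
\Lip\nabla\tilde u&\le C_0\,\eps^{-4}L,\label{eq:p0}\\
\int_\Omega\alpha(\nabla\tilde u)\,dx&\le C_0\eps,\label{eq:p1}\\
\int_\Omega\beta(\nabla\tilde u)\,dx
&\le\int_\Omega\alpha(\nabla u)\,dx+C_0\eps,\label{eq:p2}\\
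\int_\Omega|\nabla\tilde u-\nabla u|\,dx
&\le6\int_\Omega\beta(\nabla u)\,dx+C_0\eps.\label{eq:p3}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: Lamination.} Let $\ell:=\eps/L$. Consider the finitely many squares
$Q=x_Q+\ell Q_0$ with $x_Q\in\ell\Z^2$ and $Q\subset\Omega$, and let $\Omega'$ be
their union. Almost every point of $\Omega\setminus\Omega'$ lies within distance
$2\ell$ of $\partial\Omega$, so $|\Omega\setminus\Omega'|\le C\eps$ by
\eqref{eq:layer}. The matrix $A^Q:=\nabla u(x_Q)\in\cA$ satisfies
\begin{align}
\label{eq:freeze}
|\nabla u-A^Q|\le2\eps\quad\text{in }Q.
\end{align}
Lemma \ref{lem:split} applied to $A^Q$ gives $t^Q$, $B^Q$ and a segment
$(A^Q_\tau)_{\tau\in[0,1]}$ in $\cA$. Lemma \ref{lem:lam} then gives $v^Q$ and
$\tau^Q$. We extend $v^Q$ by zero and set
\begin{align*}
w(x):=u(x)+\sum_Q\ell\,v^Q\Big(\frac{x-x_Q}{\ell}\Big).
\end{align*}
Then $w-Mx\in C_c^\infty(\Omega;\R^2)$, the gradient $\nabla w$ takes values in $X$,
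and $\nabla w=\nabla u$ outside $\Omega'$. By \eqref{eq:lam1} and \eqref{eq:freeze}
there is an absolute constant $C_1$ such that
\begin{align}
\label{eq:near}
\big|\nabla w(x_Q+\ell y)-A^Q_{\tau^Q(y)}\big|\le C_1\eps\quad\text{for }y\in Q_0.
\end{align}
In particular $\dist(\nabla w,\cA)\le C_1\eps$ everywhere.

\emph{Step 2: Contraction.} We require $C_0\ge C_1/\rho$, so that
$\delta:=C_1\eps/\rho\le1$, and we define
\begin{align*}
\tilde u(x):=(1-\delta)w(x)+\delta Mx.
\end{align*}
By Lemma \ref{lem:contract} we have $\tilde u\in\cU$. The summands in the definition
of $w$ have disjoint supports, so \eqref{eq:lam1} yields
\begin{align*}
\Lip\nabla\tilde u\le L+C\eps^{-3}\ell^{-1}\le C\eps^{-4}L.
\end{align*}
Since $\cA$ is bounded, $|\nabla\tilde u-\nabla w|=\delta|\nabla w-M|\le C\eps$.

\emph{Step 3: Averages.} Let $F:X\to\R$ be $1$-Lipschitz. We combine the last bound
with \eqref{eq:near} and with \eqref{eq:lam2} for $G(\tau)=F(A^Q_\tau)$. This gives
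\begin{align*}
\fint_QF(\nabla\tilde u)\,dx\le(1-t^Q)F(A^Q_0)+t^QF(A^Q_1)+C\eps.
\end{align*}
We choose $F=\alpha$, $F=\beta$ and $F=|\cdot-A^Q|$ in turn. By
\eqref{eq:s1}--\eqref{eq:s3} and \eqref{eq:freeze} we obtain
\begin{align*}
\fint_Q\alpha(\nabla\tilde u)\,dx&\le C\eps,\\
\fint_Q\beta(\nabla\tilde u)\,dx&\le\alpha(A^Q)+C\eps
\le\fint_Q\alpha(\nabla u)\,dx+C\eps,\\
\fint_Q|\nabla\tilde u-\nabla u|\,dx&\le6\beta(A^Q)+C\eps
\le6\fint_Q\beta(\nabla u)\,dx+C\eps.
\end{align*}
Now we multiply by $|Q|$ and sum over $Q$. All integrands are nonnegative and
uniformly bounded on $\Omega$, so the set $\Omega\setminus\Omega'$ contributes at
most $C\eps$. None of the constants $C$ depends on $C_0$. Hence
\eqref{eq:p0}--\eqref{eq:p3} hold if $C_0$ is large enough.
\end{proof}

\subsection{The convex integration algorithm}

It remains to choose the accuracies.

\begin{alg}
\label{alg:main}
Let $C_0$ be the constant from Proposition \ref{prop:step}. For $k\ge0$ put
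\begin{align*}
\eps_k:=(2C_0)^{-2^k},\qquad L_k:=C_0^k\,\eps_k^{-4}.
\end{align*}
Start from $u_0(x):=Mx$. Given $u_k$, let $u_{k+1}$ be the map which Proposition
\ref{prop:step} provides for $(u,L,\eps)=(u_k,L_k,\eps_k)$.
\end{alg}

The algorithm is well-defined. Indeed, $u_0\in\cU$ and $\Lip\nabla u_0=0$. If
$u_k\in\cU$ and $\Lip\nabla u_k\le L_k$, then $u_{k+1}\in\cU$, and \eqref{eq:p0}
together with $\eps_{k+1}=\eps_k^2$ gives
$\Lip\nabla u_{k+1}\le C_0\eps_k^{-4}L_k=L_{k+1}$.

\section{Quantitative Analysis}
\label{sec:quant}

Let $(u_k)$ be the sequence from Algorithm \ref{alg:main}. The increments
$f_k:=\nabla u_{k+1}-\nabla u_k$ are smooth and compactly supported in $\Omega$.

\begin{lem}[$L^1$ and Lipschitz control]
\label{lem:control}
For all $k\ge2$,
\begin{align*}
\int_\Omega\beta(\nabla u_k)\,dx\le2C_0\,\eps_{k-2},\qquad
\|f_k\|_{L^1}\le13C_0\,\eps_{k-2},\qquad
\Lip f_k\le2C_0^{k+1}\eps_{k-2}^{-32}.
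\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:p1} we have $\int_\Omega\alpha(\nabla u_{k-1})\,dx\le C_0\eps_{k-2}$.
Now \eqref{eq:p2} gives the first estimate, and then \eqref{eq:p3} gives the second.
The third follows from $\Lip f_k\le2L_{k+1}$ and $\eps_{k+1}=\eps_{k-2}^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $u_k-Mx$ vanish outside $\Omega$ and are uniformly Lipschitz, because $\cA$
is bounded. By Lemma \ref{lem:control} their gradients converge in $L^1(\R^2)$. By
the Arzel\`a--Ascoli theorem there is therefore a Lipschitz map $u$ with $u(x)=Mx$
outside $\Omega$ and
\begin{align*}
\nabla u-M=\sum_{k=0}^\infty f_k\quad\text{in }L^1(\R^2).
\end{align*}
In particular $\nabla u=M$ a.e.\ in $\R^2\setminus\Omega$. Since $\cA$ is closed,
$\nabla u\in\cA$ a.e. Since $\beta$ is Lipschitz, Lemma \ref{lem:control} also gives
$\int_\Omega\beta(\nabla u)\,dx=0$. Hence $e(\nabla u)\in K$ a.e.\ in $\Omega$, and
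$u$ solves \eqref{eq:incl}.

Let $s\in(0,1)$ and $p\in[1,\infty)$ satisfy $sp<\frac1{33}$, and choose
$\theta\in(sp,\frac1{33})$. By Lemma \ref{lem:int}(i), every $[f_k]_\theta$ is
finite, and by Lemma \ref{lem:control}
\begin{align*}
[f_k]_\theta\le C\,\eps_{k-2}^{1-\theta}\big(C_0^k\,\eps_{k-2}^{-32}\big)^\theta
\le C\,C_0^k\,\eps_{k-2}^{1-33\theta}\quad\text{for }k\ge2.
\end{align*}
The right hand side is summable, because $1-33\theta>0$ and $\eps_k$ decays doubly
exponentially. Thus $[\nabla u-M]_\theta\le\sum_k[f_k]_\theta<\infty$. As
$\nabla u-M$ is bounded and integrable, Lemma \ref{lem:int}(ii) shows that
$\nabla u-M\in W^{s,p}(\R^2)$.
\end{proof}

\begin{rmk}[Characteristic functions]
The phases have the same regularity. Indeed, the characteristic function of
$\{x\in\Omega:e(\nabla u(x))=e^{(i)}\}$ equals
$\lambda_i(\nabla u)-\lambda_i(M)+\lambda_i(M)\chi_\Omega$ almost everywhere. Here
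$\lambda_i$ is affine, and $[\chi_\Omega]_\theta<\infty$ for all $\theta\in(0,1)$ by
\eqref{eq:layer}.
\end{rmk}

\begin{rmk}[Scope]
The solutions constructed in \cite{RZZ16} are countably piecewise affine. This
property is not part of the main theorem there, and we do not claim it for our
solutions. Our argument also uses the linearity of the constraint $\tr\nabla u=0$
and the shape of $T$, so it does not replace the general framework of \cite{RZZ18}.
\end{rmk}

\end{document}
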